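# A Cohen–Macaulay criterion for the freeness of Baker–Akhiezer modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Mironov and Nakayashiki proved that the Baker–Akhiezer module of a transversal intersection of translates of a smooth principal theta divisor is free over a ring of differential operators. We determine all subschemes for which freeness holds. Let $\Theta$ be any effective ample divisor on an abelian variety $X$, and let $Y\subset X\setminus\Theta$ be a closed subscheme of dimension $d\ge1$. The Baker–Akhiezer module of $Y$ is free over the differential operators in $d$ general directions if and only if $Y$ is Cohen–Macaulay of pure dimension $d$. No smoothness, transversality or vanishing of cohomology is assumed.

## 1. Introduction

### Setting

Let $X=\mathbb C^g/\Lambda$ be an abelian variety and $\Theta$ an effective ample divisor, possibly singular, reducible or non-reduced. Let $\theta$ be a theta function with divisor $\Theta$, so that
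$$\theta(z+\lambda)=e^{\ell_\lambda(z)+b_\lambda}\theta(z)\qquad(\lambda\in\Lambda)$$
with $\ell_\lambda$ linear. Put $\zeta_v=\partial_v\log\theta$ for $v\in\mathbb C^g$, and $\zeta_i=\partial_{z_i}\log\theta$. Let $A$ be the coordinate ring of the affine variety $U=X\setminus\Theta$. Let $R=\mathbb C\{x_1,\dots,x_g\}$, with fraction field $K$.

Fix any $c\in\mathbb C^g$. The *Baker–Akhiezer module* $M$ is the $K$-span of the functions
$$f(z;x)\,e^{-\sum x_i\zeta_i(z)},\qquad f(z+\lambda;x)=e^{\ell_\lambda(c+x)}f(z;x),$$
where, for some $n$, $\theta(z)^nf$ is holomorphic for all $z$ and all small $x$. The ring $A$ and the derivatives $D_v=\sum v_i\partial_{x_i}$ act on $M$, and the two actions commute. For a subspace $V\subset\mathbb C^g$ put $\mathcal D_V=K[D_v:v\in V]$.

For an $A$-module $N$ put $M(N)=M\otimes_AN$. For a closed subscheme $Y\subset U$ put $M(Y)=M(\mathcal O(Y))$. When $Y$ is reduced, this is the restriction of $M$ to $Y$. We write $\bar Y$ for the closure of $Y$ in $X$.

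### Previous results

* Nakayashiki [N1] proved that $M$ is free of rank $g!$ over $\mathcal D_{\mathbb C^g}$ if $\Theta$ is a smooth principal polarization and $c\notin\Lambda$. Versions for vector bundles are in [N2].
* Cho, Mironov and Nakayashiki [CMN, Theorem 2] take such a $\Theta$ and $\bar Y=\Theta_{a_1}\cap\dots\cap\Theta_{a_{g-d}}$. They assume that the translates and $\Theta$ are transversal, and that $c+\sum_{i\in I}a_i\notin\Lambda$ for all $I$. They prove that $M(Y)$ is free of rank $g!$ over $\mathcal D_V$ for some $V$ of dimension $d$, and that its graded module for the pole-order filtration is free too. Intersections of more general divisors are considered in [Mi], with a proof that [CMN] describe as incomplete.
* The most general criterion I know is Rothstein's [R2, §3]. Take a projective Cohen–Macaulay variety $\bar Y$ of dimension $d$, a reduced ample Cartier divisor $Q$, and a $d$-dimensional *base-point-free* space of sections of $\mathcal O_Q(Q)$. Let $\mathcal F$ be torsion-free of rank one and locally free near $Q$. Rothstein obtains freeness, including graded freeness, provided that
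$$H^i(\bar Y,\mathcal F\otimes L(nQ))=0\quad\text{for }0<i<d,\text{ all }n,\text{ and general }L\in\operatorname{Pic}^0(\bar Y).\tag{1}$$

### New results

Let $\Sigma(Y)\subset\mathbb P^{g-1}$ be the set of limits of the directions $[d\theta(z)]$, where $z$ lies over $Y$ and tends to a zero of $\theta$. Call $V$ *noncharacteristic* for $Y$ if no covector in $\Sigma(Y)$ vanishes on $V$. By Lemma 1 below, the noncharacteristic subspaces of dimension $\dim Y$ form a dense Zariski open subset of the Grassmannian.

**Theorem A.** *Let $X,\Theta,c$ be arbitrary. Let $Y\subset U$ be a closed subscheme of dimension $d\geq1$, and let $V$ be noncharacteristic of dimension $d$. Then $M(Y)$ is finitely generated over $\mathcal D_V$, and*
$$M(Y)\text{ is free over }\mathcal D_V\iff Y\text{ is Cohen–Macaulay of pure dimension }d.$$
*If this condition fails, $M(Y)$ is not free of finite rank over $\mathcal D_{V'}$ for any $V'\neq0$.*

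*The rank equals $\Theta^d\cdot[\bar Y]$ if $\bar Y$ misses the singular scheme of $\Theta$. It equals $(-1)^g\chi_{\rm top}(U)$ if $Y=U$.*

This contains the freeness statement of [CMN]. For $Y=U$ it extends Nakayashiki's theorem to every singular theta divisor, and so to all Jacobians. For example, a hyperelliptic Jacobian of genus 3 gives rank 5. Rothstein's base-point-freeness hypothesis fails for every singular principal theta divisor. Theorem A also covers smooth subvarieties that violate (1).

The graded statement of [CMN] is false in this generality (Example 1). Accordingly, we claim no bound on the pole orders of a basis.

**Corollary.** *If $Y$ is Cohen–Macaulay of pure dimension $d$ and $r$ is the rank, there is an embedding $L:\mathcal O(Y)\hookrightarrow\operatorname{Mat}(r,\mathcal D_V)$. There are also $B_w\in\operatorname{Mat}(r,\mathcal D_V)$, for $w\in\mathbb C^g$, with*
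$$[D_w-B_w,L(a)]=0,\qquad [D_w-B_w,D_{w'}-B_{w'}]=0 .$$

Indeed, for a column basis $\Phi$, define $L$ and $B_w$ by $a\Phi=L(a)\Phi$ and $D_w\Phi=B_w\Phi$. The commutators lie in $\operatorname{Mat}(r,\mathcal D_V)$ and annihilate $\Phi$, so they vanish.

Theorem A rests on an exact homological formula. Call $V=\langle v_1,\dots,v_d\rangle$ *admissible* for $Y$ if $\max_i|\zeta_{v_i}(z)|\to\infty$ whenever $z$ lies over $Y$ and tends to a zero of $\theta$. Write $\operatorname{depth}N$ for the minimum depth of $N$ at the closed points of its support.

**Theorem B.** *Let $N\ne0$ be a finitely generated $A$-module with support $Y$, and let $\dim V=d\ge1$.*

1. *$M(N)$ is finitely generated over $\mathcal D_V$ if and only if $V$ is admissible for $Y$. In that case $\dim Y\le d$.*
2. *If $V$ is admissible, then*
$$\operatorname{pd}_{\mathcal D_V}M(N)=d-\operatorname{depth}N .$$
3. *If $V$ is admissible, $N$ is Cohen–Macaulay of pure dimension $d$, and $M(N)$ has rank $r\ge2$, then $M(N)$ is free.*

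The rank is computed in Proposition 3. For general $N$, the condition $r\ge2$ cannot be dropped (Example 2).

Finally, let $M_R\subset M$ be the $R$-span of the functions defining $M$.

**Theorem C.** *If $V$ is admissible and $N$ is Cohen–Macaulay of pure dimension $d=\dim V$, then $M_R\otimes_AN$ is a finitely generated projective $R[D_v:v\in V]$-module for every $c$. It is free if $r>g+d$.*

So for $r>g+d$, the operators in the Corollary can be chosen with coefficients holomorphic at $x=0$, even when $c\in\Lambda$.

We work on an affine bundle over $X$. This point of view, and its connection with coherence, come from Laumon [L] and Rothstein [R1], although we do not use their equivalence of categories. The main new steps are the vanishing argument of §4 and the classification of rank one in §6. The passage from projective to free adapts a theorem of Stafford [S2].

## 2. Preliminaries

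Extend $\lambda\mapsto\ell_\lambda$ real-linearly to $z\mapsto\ell_z$. Then $\zeta_v(z)-\ell_z(v)$ is $\Lambda$-periodic. The antiholomorphic part of $z\mapsto\ell_z(v)$ is $\pi h(v,z)$, where $h$ is the positive definite Hermitian form of $\Theta$.

The affine open sets $U_a=\{\theta(z+a)\ne0\}$ cover $X$, and $U_0=U$. The functions
$$u^a_v=\zeta_v(z)-\zeta_v(z+a)$$
are rational on $X$ and regular on $U\cap U_a$. Let $j:U\to X$ be the inclusion.

### An algebraic model of $M$

Let $\mathfrak P$ be the line bundle on $X\times X$ whose local sections are the holomorphic functions $\varphi(z,y)\theta(z+y)/\theta(z)$ with $\varphi$ rational. Choose $b$ with $\theta(c+b)\neq0$. The substitution $y=c+x$ gives a map $\mathcal O(U_b)\to R\subset K$. Pulling back $\mathfrak P$, we get an algebraically trivial line bundle $P$ on $X_K$, defined over $R$. Let $\mathcal P$ be its direct image on $X$. This is a quasi-coherent, faithfully flat $\mathcal O_X$-module.

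For $n\ge1$, cohomology and base change show that $H^0(X_R,P(n\Theta))$ is $R$-free, and that a basis specializes to a basis for each small $x$. So, after dropping the exponential factor,
$$M=H^0(U_K,P),\qquad M(N)=H^0(X,\mathcal P\otimes j_*N).$$
In particular, $M$ is an invertible $A\otimes_{\mathbb C}K$-module, and $N\mapsto M(N)$ is exact and faithful.

The commuting $\mathcal O_X$-linear operators
$$\nabla^a_v=\sum v_i\partial_{x_i}-\zeta_v(z+a)$$
preserve $\mathcal P|_{U_a}$. Indeed, they preserve holomorphy over $U_a$, the function $\zeta_v(z+y)-\zeta_v(z+a)-\zeta_v(y+b)$ is rational on $X\times X$, and $\zeta_v(c+x+b)\in R$. The action of $D_v$ on $M(N)$ is given over $U_a$ by
$$D_v=\nabla^0_v=\nabla^a_v-u^a_v.\tag{2}$$

### The affine bundle

Fix a basis $v_1,\dots,v_d$ of $V$. Let $p:Z\to X$ be the quotient of $\mathbb C^g\times\mathbb C^d$ by
$$(z,\eta_i)\mapsto(z+\lambda,\ \eta_i+\ell_\lambda(v_i)).$$
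It is a smooth algebraic variety of dimension $g+d$. Over $U_a$ it is $U_a\times\mathbb A^d$, with coordinates $\xi_i^a=\eta_i-\zeta_{v_i}(z+a)$, and
$$\xi^a_i-\xi^0_i=u^a_{v_i}.\tag{3}$$
Let $\iota:U\to Z$ be the section $\xi^0=0$. It is a closed immersion into the affine open set $Z_U=p^{-1}(U)$. By definition, *$V$ is admissible for $Y$ exactly when $\iota(Y)$ is closed in $Z$.* The classical and Zariski closures agree here, because $\iota(Y)$ is constructible.

### The polar divisor

Let $\mathcal J\subset j_*\mathcal O_U$ be the coherent sheaf generated over $U_a$ by $1$ and the $u^a_v$, $v\in V$. Let $Y\subset U$ be closed and integral of dimension $e\ge1$. Choose a resolution $\mu:\tilde Y\to\bar Y$ on which $\mathcal J$ generates an invertible sheaf $\mathcal O(\Pi)$.

The divisor $\Pi$ is effective and supported in $\mu^{-1}\Theta$. It is the common polar divisor of the $\zeta_v$, $v\in V$. Their polar parts are global sections of $\mathcal O(\Pi)/\mathcal O=\mathcal O_\Pi(\Pi)$, and they generate this sheaf. They therefore define a morphism
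$$\gamma:\Pi\to\mathbb P(V^*)=\mathbb P^{d-1},\qquad\gamma^*\mathcal O(1)=\mathcal O_\Pi(\Pi).$$
In particular $\Pi$ is nef. The number $\Pi^e$ does not depend on $\mu$.

**Lemma 1.** *(a) $V$ is admissible if and only if $\operatorname{Supp}\Pi=\mu^{-1}\Theta$. In that case $\Pi$ is big and $e\le d$.*

*(b) $\Sigma(Y)$ is Zariski closed of dimension at most $e-1$. A noncharacteristic $V$ is admissible and has the same polar divisor as $\mathbb C^g$.*

*Proof.* (a) The function $\max|\zeta_{v_i}|$ tends to infinity at points of $\Pi$ and is locally bounded elsewhere on $\tilde Y$. This gives the equivalence. For admissible $V$, a multiple of $\Pi$ dominates $\mu^*\Theta$. Hence $\Pi$ is big and
$$0<\Pi^e=(\gamma^*\mathcal O(1))^{e-1}\cdot[\Pi].$$
This forces $e\le d$.

(b) Take $V=\mathbb C^g$. The form $d\log\mu^*\theta=\sum\zeta_i\,\mu^*dz_i$ is not holomorphic at any zero of $\mu^*\theta$. So $\operatorname{Supp}\Pi=\mu^{-1}\Theta$, and $\Sigma(Y)=\gamma(\Pi)$. A subspace is noncharacteristic exactly when its functions $\zeta_v$ already generate $\mathcal O(\Pi)$ along $\Pi$. ∎

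For general $Y$, apply the lemma to each reduced irreducible component.

## 3. Finite generation and rank

Put $G=\iota_*N$. This is a quasi-coherent sheaf on $Z$ with $p_*G=j_*N$, and $\xi^a_i$ acts on it as $u^a_{v_i}$.

If $\iota(Y)$ is closed, then $G$ is coherent. Conversely, suppose $G$ is coherent. Local equations of $\Theta$ act bijectively on $G$, so by Nakayama's lemma its support misses $p^{-1}\Theta$. Hence $\iota(Y)=\operatorname{Supp}G$ is closed. Thus
$$V\text{ is admissible}\iff G\text{ is coherent}\iff j_*N=\bigcup_n\mathcal J^nF\ \text{ for some coherent }F\subset j_*N.\tag{4}$$

**Proposition 2.** *Theorem B(1) holds.*

*Proof.* Let $V$ be admissible. Take $F$ as in (4), and put $F_n=\mathcal J^nF$ and $F_{-1}=0$. Then $\operatorname{gr}F=\bigoplus F_n/F_{n-1}$ is a coherent $\mathcal O_X[\xi_1,\dots,\xi_d]$-module, where $\xi_i$ acts by $u^a_{v_i}$. This action does not depend on $a$.

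Replacing $F$ by $F(m\Theta)\subset j_*N$ twists every $F_n$ by $m\Theta$. Apply Serre's theorems on the projective scheme $X\times\operatorname{Spec}K[\xi]$ over $K[\xi]$. For large $m$, the sheaf $\mathcal P\otimes\operatorname{gr}F$ has no higher cohomology, and its sections form a finitely generated $K[\xi]$-module. By induction on $n$, the sheaves $\mathcal P\otimes F_n$ have no higher cohomology either.

The spaces $M_n=H^0(\mathcal P\otimes F_n)$ exhaust $M(N)$, and $\operatorname{gr}M(N)=H^0(\mathcal P\otimes\operatorname{gr}F)$. By (2), $D_{v_i}M_n\subset M_{n+1}$, and $D_{v_i}$ induces $-\xi_i$ on the graded module. So $(M_n)$ is a good filtration and $M(N)$ is finitely generated. The inequality $\dim Y\le d$ is Lemma 1(a).

Conversely, suppose $M(N)$ is finitely generated. Its generators lie in $H^0(\mathcal P\otimes F)$ for some coherent $F\subset j_*N$. Put $F_\infty=\bigcup\mathcal J^nF$. By (2), $H^0(\mathcal P\otimes F_\infty)$ is a $\mathcal D_V$-submodule, so it equals $M(N)$. Since $\Theta$ is ample, $P\otimes j_*N$ is generated by its global sections on $X_K$. Hence $F_\infty=j_*N$, and (4) applies. ∎

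**Proposition 3.** *Let $V$ be admissible. Let $Y_i$ be the $d$-dimensional components of $\operatorname{Supp}N$, let $m_i$ be the length of $N$ at the generic point of $Y_i$, and let $\Pi_i$ be the polar divisor of $Y_i$. Then*
$$\operatorname{rank}_{\mathcal D_V}M(N)=\sum_i m_i\,\Pi_i^d,\qquad \Pi_i^d\geq1 .$$
*For $Y=U$ and $V=\mathbb C^g$, one has $\Pi^g=(-1)^g\chi_{\rm top}(U)$.*

*Proof.* Both sides are additive in $N$, so we may take $N=\mathcal O(Y)$ with $Y$ integral of dimension $e\le d$. If $e=0$, the rank is zero. Otherwise, in the preceding proof we can take $F=\mathcal O_{\bar Y}(m\Theta)$.

Let $Y'$ be the blow-up of the fractional ideal $\mathcal J\mathcal O_{\bar Y}$, and write $\mathcal J\mathcal O_{Y'}=\mathcal O(\Pi')$. For large $n$, the direct image of $\mathcal O(n\Pi')$ is $\mathcal J^n\mathcal O_{\bar Y}$ and its higher direct images vanish. Hence
$$\dim_KM_n=\chi\bigl(Y'_K,P(n\Pi'+m\Theta)\bigr)=\Pi^e\,\frac{n^e}{e!}+O(n^{e-1}).$$
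For a good filtration, the rank is the coefficient of $n^d/d!$. This proves the formula. Positivity follows from Lemma 1(a).

The last assertion is a case of Aluffi's formula [A]; here is a direct proof. Choose $\mu$ to be an isomorphism over $U$, with simple normal crossing boundary $E=\operatorname{Supp}\Pi$. Consider the periodic $C^\infty$ form
$$\omega=\sum_i\bigl(\zeta_i(z)-\ell_z(e_i)\bigr)dz_i$$
on $U$, where $e_1,\dots,e_g$ is the standard basis.

It extends to a $C^\infty$ section of $\Omega^1(\log E)$, which has no zeros on $E$ because its residues are nonzero. Its coefficient vector extends to a $C^\infty$ section of $\mathcal O(\Pi)^{\oplus g}$, also without zeros on $E$. Over $U$ the two bundles and their sections are identified. So the two Euler numbers agree:
$$\Pi^g=c_g(\Omega^1(\log E))=(-1)^g\chi_{\rm top}(U).\qquad∎$$

## 4. The projective dimension

We prove Theorem B(2). The ring $\mathcal D_V$ is Noetherian and $M(N)$ is finitely generated, so its projective dimension equals its flat dimension. Let $T$ be any right $\mathcal D_V$-module.

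**Step 1: a sheaf on $Z$.** Over $U_a$, define operators on $T\otimes_K\mathcal P$ by
$$\xi^a_i(t\otimes f)=t\otimes\nabla^a_{v_i}f-tD_{v_i}\otimes f .$$
They are well defined by the Leibniz rule. They are $\mathcal O_X$-linear, they commute, and by (2) they satisfy the gluing rule (3). So they define a quasi-coherent sheaf $\tilde T$ on $Z$ with $p_*\tilde T=T\otimes_K\mathcal P$.

The standard free resolution $\mathcal D_V\otimes_K(\Lambda^\bullet V\otimes_{\mathbb C}M(N))$ of $M(N)$ shows that $\operatorname{Tor}^{\mathcal D_V}_\bullet(T,M(N))$ is the Koszul homology of $\xi^0_1,\dots,\xi^0_d$ on $T\otimes_KM\otimes_AN$.

The module $T\otimes_KM$ is $A$-flat, because $M$ is a direct summand of some $(A\otimes K)^n$. Resolve $N$, with $\xi^0$ acting as zero, by the Koszul complex $\Lambda^\bullet V\otimes N[\xi^0]$. By this flatness, its terms are acyclic for $(T\otimes_KM)\otimes_{A[\xi^0]}-$. Therefore
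$$\operatorname{Tor}_i^{\mathcal D_V}(T,M(N))=\operatorname{Tor}_i^{A[\xi^0]}(T\otimes_KM,N)=\Gamma\bigl(Z_U,\mathcal Tor_i^{\mathcal O_Z}(\tilde T,G)\bigr).\tag{5}$$

**Step 2: global vanishing.** Let $k:Z_U\to Z$ be the inclusion. We claim that for every quasi-coherent sheaf $\mathcal E$ on $Z_U$,
$$\operatorname{Ext}^s_Z(k_*\mathcal E,\tilde T)=0\qquad(s<g).\tag{6}$$

For $n\ge1$, the bundle $P(-n\Theta)$ is anti-ample, so it has cohomology only in degree $g$ [Mu, §16]. Hence, for $s<g$,
$$\operatorname{Ext}^s_Z(p^*\mathcal O(n\Theta),\tilde T)=H^s(X,T\otimes_K\mathcal P(-n\Theta))=T\otimes_KH^s(X_K,P(-n\Theta))=0.\tag{7}$$
The sheaf $k_*\mathcal O$ is the direct limit of the $p^*\mathcal O(n\Theta)$. So there is an exact sequence
$$0\to\bigoplus_{n\ge1}p^*\mathcal O(n\Theta)\to\bigoplus_{n\ge1}p^*\mathcal O(n\Theta)\to k_*\mathcal O\to0 .$$
This proves (6) for $\mathcal E=\mathcal O$, and hence for free $\mathcal E$ of any rank.

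Since $Z_U$ is affine, any $\mathcal E$ fits into an exact sequence $0\to\mathcal E'\to\mathcal O^{(I)}\to\mathcal E\to0$. The functor $k_*$ is exact on quasi-coherent sheaves. So for $s<g$, the group $\operatorname{Ext}^s(k_*\mathcal E,\tilde T)$ is a quotient of $\operatorname{Ext}^{s-1}(k_*\mathcal E',\tilde T)$. Induction on $s$ proves (6).

**Step 3: local vanishing.** Let $\mathcal E$ be coherent on $Z$ with support in $Z_U$. Then $\mathcal E=k_*k^*\mathcal E$, and its scheme-theoretic support is an *affine* closed subscheme of $Z$.

The sheaves $\mathcal Ext^s(\mathcal E,\tilde T)$ are quasi-coherent modules on this subscheme. So they have no higher cohomology, their spaces of sections are the global Ext groups, and they vanish when these groups do. By (6),
$$\mathcal Ext^s(\mathcal E,\tilde T)=0\qquad(s<g).\tag{8}$$

**Step 4: the upper bound.** Put $\delta=\operatorname{depth}N$. Since $V$ is admissible, $G$ is coherent on the smooth variety $Z$, with support in $Z_U$. The same holds for the sheaves $\mathcal E^q=\mathcal Ext^q(G,\mathcal O_Z)$. By the Auslander–Buchsbaum formula, $\mathcal E^q=0$ for $q>g+d-\delta$.

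As $G$ is a perfect complex,
$$G\otimes^L\tilde T\simeq R\mathcal Hom\bigl(R\mathcal Hom(G,\mathcal O_Z),\tilde T\bigr).$$
This gives a spectral sequence
$$\mathcal Ext^s(\mathcal E^q,\tilde T)\ \Longrightarrow\ \mathcal Tor_{q-s}(G,\tilde T).$$
By (8), a nonzero term has $s\ge g$, hence $q-s\le d-\delta$. By (5), $\operatorname{Tor}_i^{\mathcal D_V}(T,M(N))=0$ for all $i>d-\delta$ and all $T$.

**Step 5: the lower bound.** Choose a maximal ideal $\mathfrak m$ at which $N$ has depth $\delta$. The module $M(A/\mathfrak m)$ is one-dimensional over $K$. Let $T$ be its $K$-dual, with right action
$$(tD_v)(f)=t(D_vf)-D_v(t(f)).$$
Put $\tau_i(N')=\operatorname{Tor}_i^{\mathcal D_V}(T,M(N'))$. These functors have long exact sequences, commute with localization, and vanish for $i>d$. In particular, $\tau_d$ is left exact.

Under evaluation, $T\otimes_KM(A/\mathfrak m)\cong K$, and $\xi^0_i$ becomes the derivation $D_{v_i}$. So $1\in K$ is a nonzero element of $\tau_d(A/\mathfrak m)$.

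Let $f_1,\dots,f_\delta$ be a maximal regular sequence on $N_{\mathfrak m}$. Then $A/\mathfrak m$ embeds in $N_{\mathfrak m}/(f_1,\dots,f_\delta)$, so $\tau_d$ of this quotient is nonzero.

Suppose that $\tau_i(N)=0$ for all $i\ge d-\delta$. The long exact sequences then give $\tau_i(N_{\mathfrak m}/(f_1,\dots,f_l))=0$ for $i\ge d-\delta+l$. At $l=\delta$ this is a contradiction. ∎

Since $\dim N\le d$, it follows that $M(N)$ is projective exactly when $N$ is Cohen–Macaulay of pure dimension $d$.

## 5. Projective modules of rank at least two

Stafford [S2] proved that projective modules of rank at least two over a Weyl algebra are free. Caro and Levcovitz [CL] extended his two-generator theorem to Laurent series coefficients. Our coefficient field also depends on parameters, so we give a proof, following Stafford's strategy of eliminating one derivation at a time.

Write $\mathcal D=\mathcal D_V=K[D_1,\dots,D_d]$ and $\mathcal D_s=K[D_1,\dots,D_s]$. These rings are Noetherian domains. Choose linear functions $t_i\in K$ with $[D_i,t_l]=\delta_{il}$.

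**Lemma 4.** *Let $0\le s<d$, $0\ne q\in\mathcal D_{s+1}$ and $0\neq v\in\mathcal D$. There is $f\in\mathcal D$ such that $\mathcal Dq+\mathcal Dvf$ contains a nonzero element of $\mathcal D_s$.*

*Proof.* Let $\mathbb F$ be the quotient division ring of $\mathcal D_s$. Put
$$\partial=D_{s+1},\qquad t=t_{s+1},\qquad S=\mathbb F[\partial]\ \subset\ \mathcal D'=\mathbb F[D_{s+1},\dots,D_d].$$
It suffices to find $f\in\mathcal D$ with $\mathcal D'q+\mathcal D'vf=\mathcal D'$, since we can then clear denominators on the left. We have $\mathcal D'=\bigoplus_\alpha SD^\alpha$, where $D^\alpha$ runs over the monomials in $D_{s+2},\dots,D_d$. Put $E=\mathcal D'/\mathcal D'q$.

(i) *If $0\ne\rho\in S$, then $v$ lies in the $(S,\mathbb C[t])$-bimodule $B$ generated by $\rho v$.*

Commutation with $t$ lowers any positive $\partial$-degree by exactly one. So $S$ is a simple $(S,\mathbb C[t])$-bimodule. The $D^\alpha$ commute with $t$, so $\mathcal D'$ is a semisimple bimodule. Write $\mathcal D'=B\oplus B'$ and $v=b+b'$ accordingly. Then $\rho b'\in B\cap B'=0$, so $b'=0$.

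(ii) *For every $y\in E$, $\dim_{\mathbb F}Sy<\infty$.*

Indeed, $D^\alpha q\equiv qD^\alpha$ modulo $\bigoplus_{|\beta|<|\alpha|}SD^\beta$, and $\dim_{\mathbb F}S/Sq<\infty$. So the image of $\bigoplus_{|\alpha|\le n}SD^\alpha$ in $E$ is finite-dimensional for each $n$.

(iii) *For $y_1,y_2\in E$ there is $y\in y_1+\mathbb C[t]y_2$ with $vy_1,vy_2\in Svy$.*

All the modules $Svy$ in question lie in $\sum_{\alpha,i}SD^\alpha y_i$, where $\alpha$ runs over the monomials occurring in $v$. This space is finite-dimensional by (ii). Choose $y$ with $m=\dim_{\mathbb F}Svy$ maximal. Put $u=vy$, and choose $0\neq\rho\in S$ with $\rho u=0$.

Suppose $\rho w\notin Su$ for some $w\in v\,\mathbb C[t]y_2$. Then the $m+1$ vectors
$$\partial^i(u+\varepsilon w)\quad(0\le i<m),\qquad \rho w$$
are $\mathbb F$-independent for $\varepsilon=0$. They remain independent for all but finitely many $\varepsilon\in\mathbb C$. Indeed, they are the images of the vectors at $\varepsilon=0$ under $1+\varepsilon C$, for an endomorphism $C$ of a finite-dimensional $\mathbb F$-space, and $C$ has only finitely many central eigenvalues.

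For $\varepsilon\ne0$, all these vectors lie in $S(u+\varepsilon w)$. This contradicts the maximality of $m$. Thus $\rho v\,\mathbb C[t]y_2\subset Su$. By (i), $v\,\mathbb C[t]y_2\subset Su$, and (iii) follows.

Finally, repeated commutation with the $t_i$ gives a relation $1=\sum a_ivb_i$ with $a_i,b_i\in\mathcal D$. Apply (iii) repeatedly to the classes $\bar b_i\in E$. We obtain $f\in\mathcal D$ with $v\bar b_i\in Sv\bar f$ for all $i$. Then $\bar1\in\mathcal D'v\bar f$, as required. ∎

**Proposition 5.** *A finitely generated projective $\mathcal D$-module of rank $n\ge2$ is free.*

*Proof.* A finite graded free resolution over $\operatorname{gr}\mathcal D=K[\xi]$ lifts to $\mathcal D$. So finitely generated projective modules are stably free. Removing one free summand at a time, it suffices to treat the kernel of a surjection
$$\mathcal D^n\oplus\mathcal D\to\mathcal D,\qquad(l,a)\mapsto\varphi(l)+ab .$$
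For $\psi\in\operatorname{Hom}(\mathcal D^n,\mathcal D)$, replacing $\varphi$ by $\varphi+\psi(\cdot)b$ amounts to an automorphism of the source. If $\varphi$ is onto, the kernel is isomorphic to $\ker\varphi\oplus\mathcal D\cong\mathcal D^n$. So it suffices to make $\varphi$ onto by such replacements.

We may assume $b\ne0$ and, after a replacement, $\varphi\ne0$. By the Ore condition, $qb\in\operatorname{im}\varphi$ for some nonzero $q\in\mathcal D_d$.

Suppose that $\varphi(l)=qb$ with $0\ne q\in\mathcal D_{s+1}$. Since $n\ge2$, there is a nonzero $l'\in\ker\varphi$. The vectors $l,l'$ are independent over the quotient division ring of $\mathcal D$. So there is $\psi$ with $\psi(l)=0$ and $\psi(l')=v\ne0$.

Take $f$ from Lemma 4. The image of $\varphi+\psi(\cdot)fb$ contains $(\mathcal Dq+\mathcal Dvf)b$, hence $q'b$ for some nonzero $q'\in\mathcal D_s$. Descending to $\mathcal D_0=K$, we reach $b\in\operatorname{im}\varphi$. Then $\varphi$ is onto. ∎

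This completes the proof of Theorem B.

## 6. Rank one

**Proposition 6.** *Let $Y$ be Cohen–Macaulay of pure dimension $d$, and let $V$ be noncharacteristic of dimension $d$. Suppose $M(Y)$ has rank one. Then $\bar Y$ is a translate of an abelian subvariety, $Y$ is a product of $d$ once-punctured elliptic curves, and $M(Y)$ is free.*

*Proof.* By Proposition 3, $Y$ is irreducible and generically reduced, and $\Pi^d=1$. Being Cohen–Macaulay, $Y$ is integral. Choose $\mu$ so that $\operatorname{Supp}\Pi$ has simple normal crossings.

**Step 1: $\gamma_*\mathcal O_\Pi=\mathcal O_{\mathbb P^{d-1}}$.** The divisor $\Pi$ is nef and big. Apply Kawamata–Viehweg vanishing to
$$0\to\omega_{\tilde Y}(n\Pi)\to\omega_{\tilde Y}((n+1)\Pi)\to\omega_\Pi(n\Pi)\to0 .$$
This gives $H^i(\omega_\Pi\otimes\gamma^*\mathcal O(n))=0$ for $i,n\geq1$. Taking $n$ large, we get $R^i\gamma_*\omega_\Pi=0$ for $i>0$. Grothendieck duality now gives
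$$\gamma_*\mathcal O_\Pi=\mathcal Hom(\gamma_*\omega_\Pi,\omega_{\mathbb P^{d-1}}),$$
which is torsion-free. Its rank is $\Pi^d=1$. A finite torsion-free algebra of rank one over a normal variety is the structure sheaf, so the claim follows.

Consequently, $\gamma$ has connected fibres, and taking polar parts is an isomorphism
$$V\xrightarrow{\ \sim\ }H^0(\mathcal O_\Pi(\Pi)).\tag{9}$$

**Step 2: $\bar Y$ is a translate of an abelian subvariety.** By Lemma 1(b), the polar part of every $\zeta_w$, $w\in\mathbb C^g$, lies in $H^0(\mathcal O_\Pi(\Pi))$. So $\mathbb C^g=V\oplus W$, where $W$ consists of those $w$ for which $\zeta_w$ has no pole on $\tilde Y$.

For $w\in W$, the function $\zeta_w(z)-\ell_z(w)$ is single-valued and pluriharmonic on the compact manifold $\tilde Y$. It is therefore constant. Applying $\bar\partial$ shows that $h(w,dz)$ vanishes on $\tilde Y$.

So the tangent space of $\bar Y$ at every smooth point is the fixed $d$-plane $W^\perp$. Thus $\bar Y$ is stable under translation by $W^\perp$. It is then a coset of the identity component $B$ of its stabilizer, and $\operatorname{Lie}B=W^\perp$.

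Identify $\bar Y$ with $B$, and identify $V$ with $\operatorname{Lie}B$ by projecting along $W$. This does not change polar parts. So $\Pi$ and $\gamma$ are those of the pair $(B,\Theta|_B)$, and Proposition 3 gives
$$\chi_{\rm top}(Y)=(-1)^d.\tag{10}$$

**Step 3: each component of $\Theta|_B$ comes from an elliptic curve.** Let $\Theta_1,\dots,\Theta_s$ be the reduced components of $\Theta|_B$. Let $f_i:B\to B_i$ be the quotient by the identity component of the stabilizer of $\Theta_i$. Then $\Theta_i=f_i^*\Theta_i'$ for an integral ample divisor $\Theta_i'$. We show that $\dim B_i=1$.

First, any nonzero invariant 1-form $\beta$ on $B$ pulls back to zero on every reduced component of $\gamma^{-1}[\beta]$. To see this, work near a point of $\Pi$, with linear coordinates on $B$ numbered so that $1/\zeta_1$ is a local equation of $\Pi$. The holomorphic form
$$\sum_l(\zeta_l/\zeta_1)\,dz_l=\zeta_1^{-1}\,d\log\theta$$
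is a logarithmic form multiplied by a function vanishing on the whole boundary. So it pulls back to zero on each component of $\operatorname{Supp}\Pi$, and hence on every subvariety of such a component. On $\gamma^{-1}[\beta]$ it is a nonzero constant multiple of $\beta$.

Now let $\beta$ be a very general invariant form on $B_i$. There are only countably many abelian subvarieties of $B_i$, so $\beta$ vanishes on no nonzero one. An invariant form that vanishes on an irreducible subvariety also vanishes on the abelian subvariety generated by its differences. Hence $f_i\mu$ maps $\gamma^{-1}[f_i^*\beta]$ to a finite set. By connectedness, this set is a single point.

On the strict transform of $\Theta_i$, over the smooth locus of $\Theta'_i$, the map $\gamma$ is $f_i\mu$ followed by the Gauss map of $\Theta_i'$. So a very general fibre of this Gauss map has at most one point. The Gauss map of an integral ample divisor is dominant [BL, §4.4], so here it is birational. Thus $\Theta_i'$ is rational. An abelian variety contains no rational curve, so $\Theta'_i$ is a point and $\dim B_i=1$.

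**Step 4: $B=\prod B_i$.** Let $y_i$ be a local linear coordinate on $B_i$ centred at $\Theta_i'$. Near a point of $\Theta|_B$, taken as origin,
$$d\log\theta=\sum m_i\,\frac{dy_i}{y_i}+\text{(holomorphic)},\qquad m_i>0,$$
where the sum is over the components through that point.

Let $z(\tau)$ be a holomorphic arc through the point, not contained in $\Theta$. Let $n$ be the largest order of vanishing of the $y_i(z(\tau))$, and let $w$ be the coefficient of $\tau^n$ in $z(\tau)$. Then
$$\zeta_w(z(\tau))=\Bigl(\sum_{\operatorname{ord}y_i=n}m_i\Bigr)\tau^{-n}+O(\tau^{1-n}).$$
So along every such arc, some $\zeta_w$ has a pole of order at least that of each $1/y_i$. Apply this to arcs in $\tilde Y$ transversal to the components of $\Pi$ at general points. It shows that the polar parts $1/y_i$ are sections of $\mathcal O_\Pi(\Pi)$.

These sections have different poles, so they are linearly independent. By (9), $s\le d$.

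The map $f=(f_i):B\to\prod B_i$ is finite, because the ample divisor $\Theta|_B$ is a pullback under it. So $s=d$, and $f$ is an isogeny. Then $\chi_{\rm top}(Y)=(-1)^d\deg f$, and (10) shows that $f$ is an isomorphism.

**Step 5: freeness.** By (9), $V$ has a basis $v_1,\dots,v_d$ such that $\zeta_{v_i}|_B$ has polar part $1/y_i$. By (2), $D_{v_i}$ raises the permitted pole order by one along $\Theta_i$ and preserves it along the other components.

The spaces $L_n=H^0(B_K,P(n\sum\Theta_i))$, $n\geq1$, have dimension $n^d$ and exhaust $M(Y)$. Take $0\ne\psi\in L_1$. The $n^d$ elements
$$D_{v_1}^{\alpha_1}\cdots D_{v_d}^{\alpha_d}\psi,\qquad0\le\alpha_i<n,$$
lie in $L_n$. They are $K$-independent, because $M(Y)$ is projective and hence torsion-free. So they form a basis of $L_n$, and $M(Y)$ is free on $\psi$. ∎

## 7. Proofs of Theorems A and C

*Proof of Theorem A.* By Lemma 1, $V$ is admissible. By Theorem B, $M(Y)$ is finitely generated, and it is projective exactly when $Y$ is Cohen–Macaulay of pure dimension $d$. In that case it is free, by Proposition 5 or Proposition 6.

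If $M(Y)$ is free of finite rank over some $\mathcal D_{V'}$, then Theorem B(1) and B(2) give
$$\dim Y\le\dim V'=\operatorname{depth}\mathcal O(Y).$$
So $Y$ is Cohen–Macaulay of pure dimension $d$.

If $\theta$ and $d\theta$ have no common zero on $\bar Y$, then $\Pi_i=\mu^*\Theta$ on each component, by Lemma 1(b). Both rank formulas now follow from Proposition 3. ∎

*Proof of Theorem C.* The constructions of §2 are defined over $R$, and $M_R=H^0(U_R,P)$ is an invertible $A\otimes R$-module. The proof of finite generation in Proposition 2 applies with the Noetherian ring $R[\xi]$ in place of $K[\xi]$.

Steps 1–4 of §4 require three facts about the coefficient ring.

* $M_R\otimes_AN$ must be $R$-flat, so that the standard resolution is a flat resolution.
* $T\otimes_RM_R$ must be $A$-flat.
* The vanishing (7) must hold.

The first two hold because $M_R$ is a direct summand of some $(A\otimes R)^n$. The third holds because the cohomology of $P(-n\Theta)$ on $X_R$ is $R$-free and concentrated in degree $g$.

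So $M_R\otimes_AN$ is finitely generated and flat over the Noetherian domain $R[D_v:v\in V]$, hence projective. Since $R$ is regular local, lifting graded resolutions shows that it is stably free. Its rank is $r$.

The Krull dimension of this ring is at most that of its associated graded ring $R[\xi]$, which is $g+d$. Stafford's stable range theorem ([S1]; see [MR, Chapter 11]) implies that a finitely generated stably free module over a Noetherian domain is free when its rank exceeds the Krull dimension. This finishes the proof. ∎

## 8. Two examples

**Example 1: freeness without (1) and without graded freeness.** Let $(X,\Theta)$ be a principally polarized threefold with smooth $\Theta$ that contains an elliptic curve $E$. The Jacobian of the Fermat quartic is one. Let $\alpha$ be the pullback of an ample divisor on $X/E$. Let $\bar Y$ be a smooth member of the very ample system $|3(\Theta+k\alpha)|$, with $k$ large.

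By Theorem A, $M(Y)$ is free over $\mathcal D_V$ for a general plane $V$. But $4\Theta-\bar Y\sim\Theta-3k\alpha$ is nondegenerate of index 2. So for every algebraically trivial line bundle $L$, the index theorem [Mu, §16] gives
$$H^1(\bar Y,L(4\Theta))\cong H^2(X,L(\Theta-3k\alpha))\ne0 .$$
Thus (1) fails for $\mathcal F=\mathcal O$ and $Q=\bar Y\cap\Theta$.

The graded module for the pole-order filtration is a submodule of $\bigoplus_{n\in\mathbb Z}H^0(Q_K,P(n\Theta))$, with equality in large degrees. If it were free over $K[\xi_1,\xi_2]$, it would be saturated, so equality would hold in all degrees. All the maps
$$H^1(\bar Y_K,P((n-1)\Theta))\to H^1(\bar Y_K,P(n\Theta))$$
would then be injective. Together with the nonvanishing at $n=4$, this contradicts Serre vanishing.

**Example 2: rank one for a general module.** Let $X=E\times E$ and $\theta=\sigma(z_1)\sigma(z_2)$, where $\sigma$ is the Weierstrass function. Let $V=\mathbb C^2$, and let $N\subset A$ be the ideal of the diagonal $\Delta\subset U$. By Theorem B and Proposition 3, $M(N)$ is projective of rank one. We show that it is not free.

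By Step 5 of §6, $M$ is free on
$$\psi=\prod_{i=1}^2\frac{\sigma(z_i+c_i+x_i)}{\sigma(z_i)}e^{-x_i\zeta_i(z)} .$$
So $M(N)$ is isomorphic to the left ideal $I$ annihilating $\psi|_\Delta$, and $\mathcal D_V/I=M(\Delta)$.

Suppose $I=\mathcal D_Vq$. Operators of order at most $n$ send $\psi|_\Delta$ into the space of sections with a pole of order at most $n+2$, which has dimension $n+2$. This forces $q$ to have order one. Then $M(\Delta)$ is spanned over $K$ by the elements $\partial_{x_i}^n\psi|_\Delta$, $n\ge0$, for one value of $i$. These have poles of exact order $n+2$, so their span contains no section with a simple pole. But $M(\Delta)$ contains such a section, a contradiction.

## References

[A] P. Aluffi, Chern classes for singular hypersurfaces, *Trans. Amer. Math. Soc.* 351 (1999), 3989–4026.

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

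[CL] N. Caro, D. Levcovitz, On a theorem of Stafford, arXiv:1005.4427.

[CMN] K. Cho, A. Mironov, A. Nakayashiki, Baker–Akhiezer modules on the intersections of shifted theta divisors, *Publ. RIMS* 47 (2011), 553–567.

[L] G. Laumon, Transformation de Fourier généralisée, arXiv:alg-geom/9603004.

[Mi] A. E. Mironov, Commutative rings of differential operators corresponding to multidimensional algebraic varieties, arXiv:math-ph/0211006.

[MR] J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, Amer. Math. Soc., 2001.

[Mu] D. Mumford, *Abelian Varieties*, Oxford Univ. Press, 1970.

[N1] A. Nakayashiki, Structure of Baker–Akhiezer modules of principally polarized abelian varieties, commuting partial differential operators and associated integrable systems, *Duke Math. J.* 62 (1991), 315–358.

[N2] A. Nakayashiki, Commuting partial differential operators and vector bundles over abelian varieties, *Amer. J. Math.* 116 (1994), 65–100.

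[R1] M. Rothstein, Sheaves with connection on abelian varieties, *Duke Math. J.* 84 (1996), 565–598.

[R2] M. Rothstein, Dynamics of the Krichever construction in several variables, arXiv:math/0201066.

[S1] J. T. Stafford, Stable structure of noncommutative Noetherian rings, *J. Algebra* 47 (1977), 244–267.

[S2] J. T. Stafford, Module structure of Weyl algebras, *J. London Math. Soc.* (2) 18 (1978), 429–442.
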